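# Leaving the visible–invisible two-fold: a short proof without blowup

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kristiansen and Hogan proved that regularization selects one forward orbit at the visible–invisible two-fold in $\mathbb R^3$: the transition map past the two-fold converges in $C^1$ to a constant. We give a short, self-contained proof that uses no blowup and no invariant manifolds. After a linear change of variables, the deviation from the weak canard and the variation of the orbit satisfy the same scalar linear equation, up to one constant. Elementary differential inequalities compare the two. The proof also gives rates of convergence and extends to the regularization by $\tanh$.

## 1. Introduction

### Setting

The piecewise linear normal form of the visible–invisible two-fold is

$$F^+=(c/\beta,\ bZ,\ 1)\quad (Y>0),\qquad F^-=(-1,\ -\beta X,\ \gamma/b)\quad (Y<0),$$

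where $(X,Y,Z)\in\mathbb R^3$ and $b,\beta>0$. Its regularization is

$$F_\epsilon=\bigl(1+\phi(Y/\epsilon)\bigr)F^++\bigl(1-\phi(Y/\epsilon)\bigr)F^-,\qquad \phi(s)=\tfrac2\pi\arctan s. \tag{1}$$

We make the two assumptions of [1].

* **(A)** $\Delta=\sqrt{(c-\gamma)^2-4b\beta}$ is real and positive, and $c\pm\gamma>\Delta$.
* **(B)** $\xi=(c+\gamma+\Delta)/(c+\gamma-\Delta)>1$ is not an integer.

Put $\lambda=(c+\gamma-\Delta)/2$. The desingularized sliding flow on $Y=0$ has a node at the origin, with eigenvalues $-\lambda$ and $-\xi\lambda$. Its *funnel*, with the weak eigenline removed, is

$$\mathcal F=\{Y=0,\ \ X<0,\ \ 2bZ<(c-\gamma-\Delta)X,\ \ 2bZ\ne(c-\gamma+\Delta)X\}.$$

Let $\mathcal B\supset\mathcal F$ be the union of the backward $F^+$-orbits of the points of $\mathcal F$. Filippov orbits from $\mathcal B$ reach the origin, where their continuation is not unique. One continuation is the forward $F^+$-orbit of the origin,

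$$U=\{X=cZ/\beta,\ \ Y=bZ^2/2,\ \ Z\ge0\}.$$

Fix $\nu>0$ and let $u_{\rm out}$ be the point of $U$ with $Y=\nu$. Let $\mathcal L_\epsilon(Q)$ be the first point at which the forward $F_\epsilon$-orbit of $Q$ meets the half-plane $\{Y=\nu,\ X>0\}$.

### Previous results

Kristiansen and Hogan take rectangles $\Pi_{{\rm in},\epsilon}\subset\{X=-\delta\}$ on which the first component of $F_\epsilon$ is positive. These tend to a rectangle $\Pi_{{\rm in},0}\subset\{0\le Y\le\zeta\}$ whose lower edge lies in $\mathcal F$. The height $\zeta$ is small, so $\Pi_{{\rm in},0}\subset\mathcal B$. (This inclusion is used in [1, §4.4], where the whole section is kept on one side of the weak canard.)

**Theorem** ([1, Theorem 1]). *Assume (A) and (B). For small $\epsilon$, the map $\mathcal L_\epsilon$ is well defined and $C^1$ on $\Pi_{{\rm in},\epsilon}$. On this section, $\max|\mathcal L_\epsilon-u_{\rm out}|+\max|D\mathcal L_\epsilon|\to0$ as $\epsilon\to0$.*

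The proof in [1] uses three successive blowups, eleven charts, Fenichel theory, centre manifolds, and the results of [2] on the twisting of slow manifolds. It splits into four cases, and the final transition estimates are left to standard methods. I know of no other proof. Later papers quote the theorem [3], study bifurcations of canards at integer eigenvalue ratios [4], or treat limit cycles of planar two-folds [5, 6].

### What is new

We prove the following statement. Taking $K=\Pi_{{\rm in},0}$ and $K_\epsilon=\Pi_{{\rm in},\epsilon}$ gives the theorem above.

**Theorem 1.** *Assume (A) and (B), and let $K\subset\mathcal B$ be compact. Let $K_\epsilon\subset\mathbb R^3$ be sets on which the first component of $F_\epsilon$ is nonnegative, with $\sup_{Q\in K_\epsilon}\operatorname{dist}(Q,K)\to0$ as $\epsilon\to0$. For small $\epsilon$, the map $\mathcal L_\epsilon$ is defined and smooth near $K_\epsilon$, and*

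$$\sup_{K_\epsilon}|\mathcal L_\epsilon-u_{\rm out}|=O\bigl(\sqrt{\epsilon\log(1/\epsilon)}\bigr),\qquad \sup_{K_\epsilon}|D\mathcal L_\epsilon|=O(\epsilon^\alpha)\quad\text{for every }\alpha<\tfrac12. \tag{2}$$

The main contribution is the proof, in Sections 2–4. It uses only Gronwall's inequality, smooth dependence of solutions on data, and the implicit function theorem. The rates (2) are also new, as far as I know. Section 5, which is not needed for Theorem 1, shows that the first rate is sharp. It also covers $\phi=\tanh$, for which [1, §5] only suggests a possible approach.

The idea is as follows. We find a function $v$ measuring the deviation from the weak canard, and a function $\eta$ measuring the sensitivity to the initial point. Both solve $\ddot f=k(x\dot f-mf)$, with $m=\xi$ and $m=\xi+1$ respectively. On the way in, the extra $1$ makes $\eta/v$ shrink by almost $\sqrt\epsilon$. On the way out, $\eta$ is amplified essentially no more than $v$, so the amplification never has to be computed.

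The $\sqrt\epsilon$ scaling, and the picture of an orbit that leaves the canard either upwards or downwards, come from [1, 2]. The role of the Hermite–Weber equation and of condition (B) is known from folded nodes (Benoît [7], Szmolyan and Wechselberger [8]) and, for two-folds, from [2]. No result of these papers is used below.

## 2. An exact reduction

The function $P=(1-\phi)/(1+\phi)$ decreases from $\infty$ to $0$. Put

$$L=\epsilon^{-1/2},\qquad p=(c-\lambda)/\beta>0,\qquad s_*=P^{-1}(p).$$

From $c+\gamma=(1+\xi)\lambda$ and $(c-\lambda)(\lambda-\gamma)=b\beta$ we get $\gamma+\beta p=\xi\lambda$ and $b+\gamma p=\lambda p$. Define

$$x=\beta LX,\qquad v=\frac{\beta L}{\xi\lambda}(bZ-p\beta X),\qquad y=\beta(L^2Y-s_*),\qquad g(y)=\frac\beta\lambda\bigl(p-P(s_*+y/\beta)\bigr).$$

Along the field $F_\epsilon/(1+\phi)=F^++PF^-$ we have

$$(\beta X)'=\lambda(1+g),\qquad (bZ-p\beta X)'=\xi\lambda(P-p),\qquad Y'=(bZ-p\beta X)+\lambda Xg.$$

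Dividing this field by $\lambda L$, which does not change its orbits, gives a system free of $\epsilon$:

$$\dot x=1+g(y),\qquad \dot v=-g(y),\qquad \dot y=\xi v+x\,g(y). \tag{3}$$

Since $\dot x+\dot v=1$, **we use $t=x+v$ as the time.** Then (3) is a nonautonomous planar system for $(v,y)$, with $x=t-v$. The pair $(t,v)/L$ is a fixed invertible linear function of $(X,Z)$.

Write $k=g'(y)$. With $\psi=\pi/2+\arctan(Y/\epsilon)\in(0,\pi)$, we have $P=\pi/\psi-1$ and $k=(\pi/\lambda)(\sin\psi/\psi)^2$. Hence:

* **(g1)** $g(0)=0$, and $k$ has a positive lower bound on every half-line $(-\infty,y_0]$.
* **(g2)** As $y\to\infty$, $g$ increases to $a=c/\lambda-1$, and $a-g=O(1/y)$. Moreover $a>\xi-1$, because $c-\gamma>\Delta$.
* **(g3)** $k$ is bounded.

The solution $v=y=0$ is the weak canard. The set $\mathcal F$ is described by

$$t<0,\qquad -1<r<\xi-1,\qquad r\ne0,\qquad\text{where } r=v/|t|.$$

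The field $F^+$ corresponds to $g\equiv a$, so $U$ is given by

$$v=-at,\qquad y=\tfrac12\kappa t^2-\beta s_*,\qquad t\ge0,\qquad\text{where }\kappa=a(a+1-\xi)>0.$$

Along every solution of (3), the quantity $v+at$ increases.

Now define $h$ by

$$y=(\xi+1)h+\tfrac12(x^2-t^2). \tag{4}$$

Differentiating and using (3) gives $\dot h=v$.

Solutions exist for all forward time. Indeed, on a bounded time interval $v$ is bounded below, hence so are $h$ and $y$. Then $g$ is bounded, and so are $v$, $h$ and $y$.

Finally, take a one-parameter family of solutions. Let $\partial$ be the derivative in the parameter at fixed $t$, and put $\eta=\partial h$. By (4),

$$\partial v=\dot\eta,\qquad \partial y=(\xi+1)\eta-x\dot\eta. \tag{5}$$

We have $\ddot v=-k\dot y$ and $\ddot\eta=-k\,\partial y$. Therefore **$v$ solves $(E_\xi)$ and $\eta$ solves $(E_{\xi+1})$**, where

$$\ddot f=k\,(x\dot f-mf). \tag{$E_m$}$$

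The coefficients $k$ and $x$ are evaluated along the given solution of (3).

## 3. Two lemmas

Write $x^+=\max(x,0)$.

**Lemma 2.** *Let $f$ solve $(E_m)$ with $m>0$, and let $w(t)>0$ be smooth with $\dot w\le1$. Then $N_w=\max(|\dot f|,|f|/w)$ satisfies, almost everywhere,*

$$\dot N_w\le\Bigl(\frac{1-\dot w}{w}+k(x^++mw)\Bigr)N_w.$$

*Proof.* The function $N_w$ is locally Lipschitz. Almost everywhere, its derivative is that of an entry attaining the maximum. If this entry is $|\dot f|$, the derivative is at most $k(x|\dot f|+m|f|)\le k(x^++mw)N_w$. If it is $|f|/w$, the derivative is at most $(|\dot f|-\dot wN_w)/w\le(1-\dot w)N_w/w$. ∎

We will use the weights $w=L$, $w=1$ and $w=t$. The next lemma is classical. It is the only place where (B) enters.

**Lemma 3.** *Let $k_*>0$, and let $V$ solve $\ddot V=k_*(t\dot V-\xi V)$ on $\mathbb R$. If $|\dot V|\le C|V|$ for all large $|t|$, then $V\equiv0$.*

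*Proof.* The functions $V$ and $\dot V$ grow at most exponentially. By the equation, so does every derivative of $V$. For an integer $n>\xi$, the function $W=V^{(n)}$ solves the same equation with $\xi-n$ in place of $\xi$. Hence

$$\frac{d}{dt}\bigl(e^{-k_*t^2/2}W\dot W\bigr)=e^{-k_*t^2/2}\bigl(\dot W^2+k_*(n-\xi)W^2\bigr).$$

Integrating over $\mathbb R$ gives $W\equiv0$, so $V$ is a polynomial. If $V\not\equiv0$, comparing leading coefficients in the equation gives $\deg V=\xi$, contrary to (B). ∎

## 4. Proof of Theorem 1

Fix $\alpha\in(0,\frac12)$ and consider any sequences $\epsilon_j\to0$ and $Q_j\in K_{\epsilon_j}$. It suffices to find a subsequence along which $\mathcal L_{\epsilon_j}$ is defined and smooth near $Q_j$ and the bounds (2) hold at $Q_j$. Indeed, a failure of the theorem would produce sequences with no such subsequence.

So assume $Q_j\to Q\in K$, and let $j$ be large. Constants $C$ may depend on the subsequence, but not on $j$. The symbol $\asymp$ means comparable up to such constants. Put $\ell=\sqrt{\log L}$.

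*We may assume $Q\in\mathcal F$.* Suppose instead that $Q$ lies in $Y>0$. Since $\phi'(s)=O(s^{-2})$, the difference $F_\epsilon-2F^+$ tends to $0$ in $C^1$ on bounded parts of $\{Y\ge\epsilon^{1/3}\}$. The $F^+$-orbit of $Q$ stays in $X<0$ until it meets $\mathcal F$, transversally. So the orbit of $Q_j$ reaches $Y=\epsilon^{1/3}$ after a bounded time, staying in $X<0$, at a point that converges to a point of $\mathcal F$. The flow map for that time has bounded derivative, and the first component of $F_\epsilon$ is positive at the new point. Replace $Q_j$ by this point.

Fix $0<\theta<\frac12-\alpha$ so small that

$$g_1:=\xi-1+\theta<a,$$

and that both $0$ and $r(Q)$ are interior points of $J=[-1+\theta,\ \xi-1-2\theta]$. By (g1), there is $k_0>0$ with $k\ge k_0$ wherever $g\le g_1$. Fix $T$ with

$$k_0(T-1)\ge\xi^2,\qquad g_1(T-1)\ge1, \tag{6}$$

and large enough for Step 2.

The orbit of $Q_j$ starts at a time $t_0<0$ with $|t_0|\asymp L$. At that time $y=o(L^2)$, and $g\ge-1$ because $\dot x\ge0$.

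Move $Q_j$ with unit speed in an arbitrary direction, and let $\eta$ be the resulting variation. From now on $N_w$ refers to $f=\eta$. The initial values of $t,v,h$ move with speeds $O(L)$, $O(L)$, $O(L^2)$. Since $\dot h=O(L)$ and $\dot v=O(1)$ at $t_0$, we get $\eta(t_0)=O(L^2)$ and $\dot\eta(t_0)=O(L)$. Thus $N_L(t_0)\le CL$.

### Step 1. Landing

Take a closed disc $\Omega\subset\mathcal F$, centred at $Q$, on which $r\in J$. While $(X,Z)\in\Omega$, we have $|t|,|x|,|v|\asymp L$ and $x<0$. Let $t_1\ge t_0$ be the first time at which $|\dot y|\le\theta|v|$ or $(X,Z)$ reaches the boundary of $\Omega$. On $[t_0,t_1]$,

$$\dot y=|x|\Bigl(\frac{\xi r}{1+r}-g\Bigr),\qquad -\frac\xi\theta\le\frac{\xi r}{1+r}\le\xi-1<a.$$

So $y$ can decrease only while $g>-\xi/\theta$, and can increase only while $g<\xi-1$. Hence $g$ is bounded and $y=o(L^2)$ on $[t_0,t_1]$.

Before $t_1$ we have $|\dot y|\ge L/C$. So $y$ is monotone and $t_1-t_0=o(L)$. The point $(X,Z)$ therefore moves by $o(1)$ and does not reach the boundary of $\Omega$.

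Also $\int_{t_0}^{t_1}Lk\,dt\le C\int_{t_0}^{t_1}|\dot g|\,dt\le C$, because $g$ is monotone and bounded. Applying Lemma 2 with $w=L$, we find that at $t_1$,

$$r\in J,\qquad |\dot y|\le\theta|v|,\qquad |t|,|v|\asymp L,\qquad N_L\le CL. \tag{7}$$

### Step 2. Sliding

For a solution $f$ of $(E_m)$, put $\mu_f=x\dot f/f$. Then

$$\dot\mu_f=kx(\mu_f-m)+\frac{\mu_f(1+g-\mu_f)}{x},\qquad \frac{d}{dt}\log|f|=\frac{\mu_f}{x}. \tag{8}$$

We claim that throughout $[t_1,-T]$,

$$r\in J,\qquad v\neq0,\qquad |\mu_v-\xi|\le\theta. \tag{9}$$

This holds at $t_1$ by (7), since $\dot y=(\xi-\mu_v)v$. While it holds,

$$x=-(1+r)|t|\le-\theta T,\qquad -\frac{\xi+1}{\theta}\le g=\frac{\mu_v\,r}{1+r}\le g_1,$$

and so $k\ge k_0$.

Let $m\in\{\xi,\xi+1\}$. When $|\mu_f-m|=\theta$, the first term of $\dot\mu_f$ pushes $\mu_f$ towards $m$ and has size at least $k_0\theta^2T$. The second term is $O(1/T)$, with a constant depending only on $\xi$ and $\theta$. So for $T$ large, $\mu_f$ cannot leave $[m-\theta,m+\theta]$. By the second equation in (8), $f$ cannot reach $0$ meanwhile. Finally,

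$$\frac d{dt}\log|r|=\frac1{|t|}\Bigl(1-\frac{\mu_v}{1+r}\Bigr)\le-\frac{\theta}{\xi|t|},$$

so $r$ moves towards $0$ and stays in $J$. This proves (9).

Integrating the last inequality gives $|r|\le C(|t|/L)^{\theta/\xi}$. We also have $\frac d{dt}\log|v|\ge-C/|t|$. So $\sigma:=|v(-T)|$ satisfies

$$L^{-C}\le\sigma\le CL^{-\theta/\xi}. \tag{10}$$

Now we compare $\eta$ with $v$. Let $f_\pm$ solve $(E_{\xi+1})$, with $f_\pm=1$ and $\mu_{f_\pm}=\xi+1\pm\theta$ at $t_1$. By (7), $\eta$ is a linear combination of $f_+$ and $f_-$ with coefficients $O(L^2)$. By the invariance just proved, $\mu_{f_\pm}-\mu_v\ge1-2\theta$ on $[t_1,-T]$. Therefore

$$\frac d{dt}\log\Bigl|\frac{f_\pm}{v}\Bigr|\le-\frac{1-2\theta}{(1+r)|t|}\le-(1-2\theta)\frac{1-|r|}{|t|}.$$

The integral of $|r|/|t|$ over $[t_1,-T]$ is bounded, and $|f_\pm/v|\le C/L$ at $t_1$. Hence $|f_\pm(-T)|\le CL^{2\theta-2}\sigma$. The same bound holds for $\dot f_\pm=\mu_{f_\pm}f_\pm/x$. Thus

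$$N_1(-T)\le CL^{2\theta}\sigma. \tag{11}$$

### Step 3. Passing the two-fold

At $t=-T$, both $v$ and $g=-\dot v$ are $O(\sigma)$, so $(v,y)\to(0,0)$ as $j\to\infty$. The system (3) does not depend on $j$ and has the solution $v=y=0$. So, uniformly on compact time intervals,

$$(v,y)\to(0,0),\qquad x\to t,\qquad k\to k_*:=g'(0).$$

The functions $v/\sigma$ solve $(E_\xi)$. At $-T$ they have modulus $1$ and bounded derivative. Along a subsequence they therefore converge in $C^1_{\rm loc}(\mathbb R)$ to a solution $V\not\equiv0$ of the equation in Lemma 3.

By (9), $|\dot V|\le C|V|$ for $t\le-T$. Lemma 3 then gives a fixed time $t_2\ge3T$ with $|\dot V(t_2)|>\xi|V(t_2)|$. Apply Lemma 2 with $w=1$ on the fixed interval $[-T,t_2]$, and use (11). For large $j$ we obtain, at $t_2$,

$$x>T,\qquad g<g_1,\qquad \xi|v|<|\dot v|=|g|\asymp\sigma,\qquad N_1\le CL^{2\theta}\sigma. \tag{12}$$

### Step 4. Leaving the canard

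Let $t_3\in(t_2,\infty]$ be the first time at which $g=g_1$ or $x=T$. Put $\rho=\xi v/\dot v$. By $(E_\xi)$,

$$\dot\rho=\xi-k\rho(x-\rho),\qquad \frac d{dt}\log|g|=k(x-\rho).$$

On $[t_2,t_3)$ we have $k\ge k_0$ and $x>T$. By (6), $\dot\rho<0$ at $\rho=1$, and $\dot\rho>0$ at $\rho=-1$. Since $|\rho(t_2)|<1$, it follows that on $[t_2,t_3)$,

$$|\rho|<1,\qquad \frac d{dt}\log|g|\ge k(x-1)>0. \tag{13}$$

We show that $t_3\le C\ell$. On the initial part of $[t_2,t_3)$ where $|g|\le a+2$, we have $|v|\le a+2$, so $x\ge t-C$. Integrating (13) there and using (10) gives

$$k_0t^2/2-Ct\le\log(C/\sigma)\le C\ell^2.$$

So this part ends with $t,x\le C\ell$. On the remaining part $g<-2$, because $g<a$. There $\dot x<-1$, so this part also has length at most $C\ell$.

We will use the following bound twice:

$$\text{if } t_2\le t'\le C\ell \text{ and } x(t')\ge0, \text{ then } v,x=O(\ell) \text{ and } h,y=O(\ell^2) \text{ on } [-T,t']. \tag{14}$$

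Indeed, $v+at$ is increasing, is bounded at $-T$, and is at most $(1+a)t'$ at $t'$. This bounds $v$ and $x$. The rest follows from $\dot h=v$ and (4).

### Step 5. Reaching the escape region

We claim that there is a time $t_4\in[t_3,C\ell]$ at which

$$x\ge T,\qquad g\ge-1,\qquad \dot y\ge1, \tag{15}$$

and such that $x\le T$ on $(t_3,t_4)$.

If $g(t_3)=g_1$, take $t_4=t_3$. Then $\dot y=g(x-\rho)\ge g_1(T-1)\ge1$.

Otherwise $x(t_3)=T$ and $\dot x(t_3)\le0$, so $y(t_3)<0$. Let $t_4\in[t_3,\infty]$ be the first time at which $x=T$ and $\dot x\ge0$. Until then $x\le T\le t/3$, so $v>0$ and

$$\frac d{dt}\bigl(y-\tfrac12x^2\bigr)=\xi v-x\ge t-2x\ge t/3.$$

Together with (14) for $t'=t_3$, this gives

$$y\ge\tfrac12x^2+\tfrac16t^2-C\ell^2\qquad\text{between } t_3 \text{ and } t_4.$$

So there is a last time in this interval at which $y\le0$, and at that time $t,|x|\le C\ell$. Afterwards $\dot x>1$, so $t_4\le C\ell$. At $t_4$ we have $g\ge-1$ and $\dot y\ge\xi(t_4-T)-T\ge T\ge1$. The claim is proved.

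Next we bound the variation. Use (13) on $[t_2,t_3]$, the bound $x\le T$ on $(t_3,t_4)$, and (g3):

$$\int_{t_2}^{t_4}kx^+\,dt\le\log\frac{|g(t_3)|}{|g(t_2)|}+C\ell\le\log\frac1\sigma+C\ell.$$

The last inequality uses $|g(t_3)|\le C|y(t_3)|\le C\ell^2$. Now apply Lemma 2 with $w=1$. The factor $1/\sigma$ cancels the factor $\sigma$ in (12), and we get

$$N_1(t_4)\le L^{2\theta}e^{C\ell}. \tag{16}$$

### Step 6. Escape

By (3),

$$\ddot y=g(g+1-\xi)+kx\dot y.$$

Whenever (15) holds, $\ddot y\ge\theta^2$. Indeed, if $g\ge g_1$, the first term is at least $g_1\theta\ge\theta^2$ and the second is positive. If $g\le g_1$, the sum is at least $k_0T-(\xi-1)^2/4\ge1$.

Thus $\dot y$, $g$ and $x$ keep increasing, and (15) holds for all $t\ge t_4$, with

$$\dot y\ge1+\theta^2(t-t_4). \tag{17}$$

By (14) for $t'=t_4$, we have $Y=o(1)$ on $[-T,t_4]$. Before $-T$ we have $X<0$. After $t_4$ we have $X>0$, and the orbit crosses $Y=\nu$ exactly once, transversally, at a time $t_5$. By the implicit function theorem, $\mathcal L_\epsilon$ is defined and smooth near $Q_j$.

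*Position.* Since $y(t_4)\ge g^{-1}(-1)$, (17) and (g2) give $\int_{t_4}^\infty(a-g)\,dt\le C$. With (14) and (4), we get for $t\ge t_4$

$$v=-at+O(\ell),\qquad h=-\tfrac12at^2+O(\ell t+\ell^2),\qquad y=\tfrac12\kappa t^2+O(\ell t+\ell^2).$$

Hence $t_5=L\sqrt{2\beta\nu/\kappa}+O(\ell)$, and $(t_5,v(t_5))$ is within $O(\ell)$ of the value of $(t,v)$ at $u_{\rm out}$. Dividing by $L$,

$$|\mathcal L_\epsilon(Q_j)-u_{\rm out}|\le C\ell/L.$$

This is the first bound in (2).

*Derivative.* For $t\ge t_4$ we have $x\le Ct$, because $v+at\ge-C$. By (17) we also have $t\le C\ell\,\dot y$. So for $w=t$, the growth rate in Lemma 2 is at most

$$Ckt\le C\ell\,k\dot y=C\ell\,\dot g.$$

Since $-1\le g<a$, its integral is at most $C\ell$. With (16), this gives $N_t\le L^{2\theta}e^{C\ell}$ at $t_5$.

At $t_5$ we have $\dot y\ge L/C$ by (17), and $|\partial y|\le CLN_t$ by (5). The variation of the exit time is therefore $\partial t_5=-\partial y/\dot y=O(N_t)$. The variation of the exit value of $v$ is $\dot\eta-g\,\partial t_5=O(N_t)$. Dividing by $L$,

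$$|D\mathcal L_\epsilon(Q_j)|\le L^{2\theta-1}e^{C\ell}=\epsilon^{1/2-\theta-o(1)}=O(\epsilon^\alpha).$$

This proves Theorem 1. ∎

## 5. Two complements

**Proposition 4.** *In Theorem 1, $|\mathcal L_\epsilon-u_{\rm out}|\asymp\sqrt{\epsilon\log(1/\epsilon)}$ uniformly on $K_\epsilon$.*

*Proof.* Argue along subsequences as above. Apply Lemma 2 to $f=v$ with $w=1$, starting at $-T$. As long as $|v|\le1$, it gives $|v|\le C\sigma e^{Ct^2}$. By (10), $|v|\le1$ up to the time $\ell/C$. The increasing quantity $v+at$ is therefore at least $\ell/C$ at $t_5$, whereas it vanishes on $U$. Divide by $L$. ∎

**Proposition 5.** *Theorem 1 holds for every smooth $\phi$ with $\phi'>0$ and $\phi(\pm\infty)=\pm1$ such that*

$$\phi'(s)=O(s^{-2})\ \text{ as } s\to+\infty,\qquad C^{-1}(1+\phi)^2\le\phi'\le C(1+\phi)\ \text{ for } s\le0.$$

*In particular, it holds for $\phi=\tanh$.*

*Proof.* We have $\lambda k=2\phi'/(1+\phi)^2$ and $1+P=2/(1+\phi)$. So (g1) and (g2) still hold, and (g3) is replaced by $k\le C(1+|g|)$. In Section 4, (g3) was used only to obtain (16), so we prove (16) again.

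By (14),

$$\int_{t_2}^{t_4}|g|\,dt\le\int_{t_2}^{t_4}(2a+\dot v)\,dt\le C\ell.$$

Hence $\int_{t_2}^{t_4}k\,dt\le C\ell$, and the set $S=\{t\in[t_2,t_4]:|g|>\ell\}$ has measure $O(1)$. Put

$$\omega=\max(1,|g|/\ell),\qquad M=\max(|\eta|,|\dot\eta|/\omega).$$

Off $S$ we have $M=N_1$. This includes the times $t_2$ and $t_4$. By (13), the set $[t_2,t_3]\setminus S$ is an initial interval, and $|g|\le\ell$ on it. So, as in Step 5, the growth rate in Lemma 2 has integral at most $\log(1/\sigma)+C\ell$ over $[t_2,t_4]\setminus S$.

On $S$ we have $k\le C|g|$ and $\dot\omega/\omega=k(x+\xi v/g)$. Therefore

$$\frac d{dt}\frac{\dot\eta}{\omega}=-\frac{\xi kv}{g}\,\frac{\dot\eta}{\omega}-(\xi+1)\frac k\omega\,\eta=O(\ell M),\qquad |\dot\eta|\le\frac{|g|}{\ell}M.$$

So the growth rate of $M$ on $S$ is at most $C\ell+|g|/\ell$, whose integral over $S$ is $O(\ell)$. Together with (12), this gives (16). ∎

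## References

1. K. U. Kristiansen and S. J. Hogan, *Resolution of the piecewise smooth visible–invisible two-fold singularity in $\mathbb R^3$ using regularization and blowup*, J. Nonlinear Sci. 29 (2019); arXiv:1602.01026.
2. K. U. Kristiansen and S. J. Hogan, *On the use of blowup to study regularizations of singularities of piecewise smooth dynamical systems in $\mathbb R^3$*, SIAM J. Appl. Dyn. Syst. 14 (2015), 382–422.
3. K. U. Kristiansen, *The regularized visible fold revisited*, arXiv:1908.06781.
4. K. U. Kristiansen, *On the pitchfork bifurcation of the folded node and other unbounded time-reversible connection problems in $\mathbb R^3$*, arXiv:2003.06817.
5. R. Huzak and K. U. Kristiansen, *Sliding cycles of regularized piecewise linear visible–invisible twofolds*, Qual. Theory Dyn. Syst. (2024).
6. *Cyclicity of sliding cycles in regularizations of piecewise linear two-folds*, arXiv:2609.18561 (2026).
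7. É. Benoît, *Canards et enlacements*, Publ. Math. IHÉS 72 (1990), 63–91.
8. P. Szmolyan and M. Wechselberger, *Canards in $\mathbb R^3$*, J. Differential Equations 177 (2001), 419–453.
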